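\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{Defi}[prop]{Definition}
\newtheorem{Rem}[prop]{Remark}
\newtheorem{Exam}[prop]{Example}
\newenvironment{defi}{\begin{Defi} \rm}{\end{Defi}}
\newenvironment{rem}{\begin{Rem} \rm}{\end{Rem}}
\newenvironment{ex}{\begin{Exam} \rm}{\end{Exam}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\diamond$\medskip\par}

\newcommand{\F}{{\mathbb F}}
\newcommand{\fq}{{\mathbb F}_q}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}

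\title{Additive codes over $\fq$ are equivalent to\\ complementary dual codes for $q\geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent An additive code that meets its dual only in zero is called an ACD code.
It is known that a linear code over $\fq$ with $q\geq 4$ acquires a complementary dual after a suitable scaling of its coordinates.
We remove the hypothesis of linearity: for $q\geq 4$ every additive code over $\fq$ is monomially equivalent to a trace Euclidean ACD code.
The trace Hermitian analogue holds precisely for the odd squares $q\neq 9$.\\
Under additive equivalence we settle the question for every inner product $\beta$ on the alphabet.
All codes are equivalent to ACD codes if and only if $\beta(a,a)$ is not constant on the nonzero letters $a$.
The exceptions are the alternating inner products, the alphabets with two or three letters, and the nonsymmetric inner products on four letters.
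For alternating inner products we find the smallest hull in every equivalence class.
The classification extends to all finite abelian groups.
\end{abstract}

\section{Introduction}

\noindent An additive code over $\fq$ is a subgroup $C$ of $\fq^n$.
Given an inner product, $C$ is called an additive complementary dual (ACD) code if its hull $C\cap C^\perp$ is zero.
The linear codes with this property are the LCD codes of Massey \cite{massey}.
Carlet and Guilley \cite{cg} use them against side-channel and fault attacks,
and it is pointed out in \cite{slks} that this application needs only additivity.\\
Pellikaan \cite{pellikaan} and Carlet, Mesnager, Tang, Qi and Pellikaan \cite{cmtqp} proved that the monomial equivalence class of a linear code
contains a Euclidean LCD code if $q\geq 4$, and a Hermitian LCD code if $q>4$ is a square.
Later work asks which other hull dimensions occur in the class of a linear code \cite{ah,chen,legl},
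and gives an analogue for vector rank metric codes \cite{hj}.\\
ACD codes are studied for the trace inner products in \cite{slks} and for general dualities in \cite{as,dsu}.
Here the closest results are the following.
Bhowmick, Deka and Mesnager \cite{bdm} reduce the hull of a code that is linear over a subfield with at least four elements,
by scaling its expansion over that subfield.
This does not reach arbitrary additive codes in characteristic two or three.
Over $\F_4$, Shi, Liu, Kim and Sol\'e \cite{slks} found scalings that turn two particular additive codes into ACD codes.
Abdukhalikov, Gupta and Ho \cite{agh} determined the smallest hull in an equivalence class for the symplectic form on the alphabet $\fq^2$ with $q\geq 3$.

We prove that the Euclidean theorem of \cite{cmtqp,pellikaan} holds for all additive codes,
with the same range $q\geq 4$ and the same monomial maps (Theorem \ref{thm-E}).
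In the Hermitian theorem linearity can be dropped if and only if $q$ is odd and $q\neq 9$ (Theorem \ref{thm-H}).\\
Next we allow any nondegenerate sesquilinear form $\beta$ on a finite vector space, with no symmetry assumed,
and any invertible linear map at each position.
If $\beta(a,a)$ is the same for all nonzero letters $a$, then some code of dimension one is not equivalent to an ACD code.
We prove that for every other $\beta$ all codes are equivalent to ACD codes (Theorem \ref{thm-main}).
Both theorems of \cite{cmtqp,pellikaan} are special cases, with an alphabet of dimension one.
Finally we extend the formula of \cite{agh} to alternating forms of every larger dimension over every finite field (Theorem \ref{thm-alt}),
and we treat alphabets that are finite abelian groups (Theorem \ref{thm-group}).\\
As in \cite{pellikaan}, the task is to show that a Gram determinant does not vanish on a whole equivalence class.
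The degree bound used there fails in characteristic two and three, where different terms of the determinant may define the same function.
Most of the work consists in finding a term that cannot cancel.

\section{Preliminaries}

\noindent Throughout, $K$ is a finite field of characteristic $p$ and $\sigma$ is an automorphism of $K$, possibly the identity.
For a matrix $M$ we put $M^\dagger=(M^\sigma)^T$.
The minor of $M$ with row set $S$ and column set $T$ is denoted by $M[S,T]$.
An empty determinant is $1$. We write $[e]=\{1,\ldots,e\}$.

\begin{defi}
The {\em alphabet} is $A=K^e$ with $e\geq 1$.
An {\em inner product} on $A$ is a map $\beta(a,b)=aBb^\dagger$, where $B$ is an invertible $e\times e$ matrix.
It is {\em symmetric} if $\beta(a,b)=\beta(b,a)$ for all $a,b$, and {\em alternating} if $\beta(a,a)=0$ for all $a$.
In the last case $\sigma=1$ and $e$ is even.
On $A^n$ we put $\beta(\bx,\by)=\sum_i\beta(x_i,y_i)$.
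\end{defi}

\begin{defi}
A {\em code} is a $K$-subspace $C$ of $A^n$. Its {\em dual} and its {\em hull} are
$$
C^\perp=\{\ \bx\in A^n \ | \ \beta(\bx,\bc)=0 \mbox{ for all } \bc\in C\ \},\qquad H(C)=C\cap C^\perp .
$$
We call $C$ an {\em ACD code} if $H(C)=\{0\}$.
Two codes are {\em equivalent} if one arises from the other by permuting the $n$ positions and applying an invertible $K$-linear map of $A$ at each position.
Such maps preserve the Hamming weight on $A^n$.
\end{defi}

\begin{defi}
For $K=\F_p$ and $A=\fq$ with $q=p^e$, the codes are the {\em additive codes} over $\fq$,
and the inner products correspond to the {\em dualities} of \cite{dsu,wood}.
Let $\Tr$ be the trace from $\fq$ to $\F_p$.
The {\em trace Euclidean} inner product is $\Tr(ab)$.
For a square $q$ the {\em trace Hermitian} inner product is $\Tr(a\bar b)$, where $\bar b=b^{\sqrt q}$.
For $\bx\in(\fq^*)^n$ let
$$
\bx*C=\{\ (x_1c_1,\ldots,x_nc_n)\ |\ \bc\in C\ \}.
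$$
These codes and their permutations are called {\em monomially equivalent} to $C$.
\end{defi}

\begin{rem}\label{rem-linear}
If $C$ is $\fq$-linear, then its two trace duals are the usual Euclidean and Hermitian duals,
because the trace does not vanish on all multiples of a nonzero element.
So for linear codes ACD means LCD.
\end{rem}

\begin{defi}
Let $C$ have dimension $k$ over $K$.
Write a generator matrix of $C$ as $G=(G_1|\cdots|G_n)$, with blocks of size $k\times e$ over $K$.
For a set $I$ of $k$ columns let $\Delta_I$ be the corresponding minor of $G$.
We call $I$ an {\em information set} if $\Delta_I\neq 0$.
The part of $I$ in block $i$ is a subset $I_i$ of $[e]$, and $(|I_1|,\ldots,|I_n|)$ is the {\em profile} of $I$.
\end{defi}

\begin{rem}\label{rem-profile}
By basis exchange, the values of $|I_1|$ for the information sets $I$ are all the integers from $k-\rank(G_2|\cdots|G_n)$ to $\rank G_1$.\\
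By Rado's theorem \cite{rado}, nonnegative integers $a_1,\ldots,a_n$ with sum $k$ form the profile of an information set if and only if
$\sum_{i\in T}a_i\leq\rank (G_i)_{i\in T}$ for all $T\subseteq[n]$.
Hence an integer point on the segment between two such profiles is again one.
\end{rem}

\section{The hulls of equivalent codes}

\noindent Let $\cO=\{\,gBg^\dagger \ | \ g\in GL_e(K)\,\}$ be the set of Gram matrices of $\beta$ in all bases of $A$.
For $B_1,\ldots,B_n\in\cO$ put
$$
\Gamma=\sum_{i=1}^nG_iB_iG_i^\dagger,\qquad D_G(B_1,\ldots,B_n)=\det\Gamma .
$$

\begin{prop}\label{prop-gram}
The hull dimensions of the codes equivalent to $C$ are the numbers $k-\rank\Gamma$, and each is attained without permuting positions. Moreover
\begin{equation}\label{eq-CB}
D_G(B_1,\ldots,B_n)=\sum_{I,J}\Delta_I\Delta_J^\sigma\prod_{i=1}^nB_i[I_i,J_i],
\end{equation}
where the sum is over the pairs of information sets with equal profiles.
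\end{prop}

\begin{proof}
Permutations of the positions preserve $\beta$.
The rows of $G'=(G_1g_1|\cdots|G_ng_n)$ have Gram matrix $\Gamma$ with $B_i=g_iBg_i^\dagger$,
and $\bu G'$ is in the hull exactly when $\bu\Gamma=0$.
For \eqref{eq-CB} apply the Cauchy--Binet formula twice to $\Gamma=G\,{\rm diag}(B_1,\ldots,B_n)\,G^\dagger$.
\end{proof}

\noindent This is Massey's criterion \cite{massey} in the present setting.
It also shows that the hull dimension does not depend on the side on which the dual is taken.

\begin{defi}
The inner product $\beta$ is {\em exceptional} if it is alternating, or $|A|\leq 3$, or $|A|=4$ and $\beta$ is not symmetric.
\end{defi}

\begin{prop}\label{prop-obstruction}
If $\beta$ is exceptional, then $\beta(a,a)$ is constant on $A\setminus\{0\}$.
If $\beta(a,a)$ is constant on $A\setminus\{0\}$, then a code spanned by one word of weight $p$ is not equivalent to an ACD code.
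\end{prop}

\begin{proof}
The first claim is clear if $\beta$ is alternating or $|A|\leq3$.
Let $|A|=4$ and let $\beta$ be nonsymmetric.
If $K=\F_4$, then $\sigma\neq1$ and $\beta(a,a)=Ba^3$.
If $K=\F_2$, then exactly one off-diagonal entry of $B$ is zero, so both diagonal entries are $1$ and $\beta(a,a)=a_1^2+a_1a_2+a_2^2$.
Both functions are constant for $a\neq0$.\\
For the second claim, every word $\bc$ of weight $p$ has $\beta(\bc,\bc)=0$, and equivalence preserves weights.
\end{proof}

\begin{ex}\label{ex-9}
For monomial equivalence there is a further obstruction.
Let $\F_9=\F_3(\alpha)$ with $\alpha^2=-1$, and let $C$ be spanned over $\F_3$ by $(1,1,1)$ and $(\alpha,\alpha+1,\alpha-1)$.
With $w_i=x_i\bar x_i=\pm1$, the trace Hermitian Gram matrix of $\bx*C$ is
$$
-\begin{pmatrix}w_1+w_2+w_3&w_2-w_3\\ w_2-w_3&w_1-w_2-w_3\end{pmatrix}.
$$
Its determinant is $w_1^2+w_2^2+w_3^2=0$. So no $\bx*C$ is a trace Hermitian ACD code.
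\end{ex}

\section{Existence of ACD codes for the trace inner products}

\noindent If the variables $X_s$ are given real weights $\lambda_s$, then the monomial $\prod X_s^{a_s}$ has weight $\sum a_s\lambda_s$.
Weights may be negative.

\begin{prop}\label{prop-top}
Let $M_1,\ldots,M_N$ be symmetric $k\times k$ matrices over a field $F$.
Assume for $\bu\in F^k$ that $\bu M_s\bu^T=0$ implies $\bu M_s=0$, and that only $\bu=0$ satisfies $\bu M_s\bu^T=0$ for all $s$.
Then for any distinct weights $\lambda_1,\ldots,\lambda_N$ the polynomial $\det(\sum_sX_sM_s)$ is nonzero and has exactly one monomial of largest weight.
\end{prop}

\begin{proof}
Renumber so that $\lambda_1>\cdots>\lambda_N$.
Let $Y_s$ be the common kernel of $M_1,\ldots,M_s$, so that $Y_0=F^k$ and $Y_N=0$.
Write $Y_{s-1}=W_s\oplus Y_s$.
A nonzero $\bu\in W_s$ has $\bu M_s\bu^T\neq0$, so the form $M_s$ is nondegenerate on $W_s$.\\
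Take a basis adapted to $F^k=W_1\oplus\cdots\oplus W_N$.
Block $(s,t)$ of $\sum_lX_lM_l$ contains only variables $X_l$ with $l\geq\max(s,t)$.
For these $\lambda_l\leq(\lambda_s+\lambda_t)/2$, with equality only if $l=s=t$.
Hence every term of the determinant has weight at most $\sum_s\lambda_s\dim W_s$,
and the terms of this weight add up to $\prod_s\det(M_s|_{W_s})X_s^{\dim W_s}\neq0$.
\end{proof}

\begin{prop}\label{prop-char}
Let $f$ be a nonzero polynomial over $F$ in variables $X_{ij}$, with $1\leq i\leq n$ and $0\leq j<m$,
of degree at most $d<p$ in each variable.
Assume that for every choice of distinct weights $f$ has exactly one monomial of largest weight.
Let $\Omega$ be a finite subgroup of $F^*$ with
\begin{equation}\label{eq-size}
|\Omega|\geq d\,(1+p+\cdots+p^{m-1}),
\end{equation}
where the inequality is strict if $m=1$.
Then there is a $\bw\in\Omega^n$ such that $f$ is nonzero at $X_{ij}=w_i^{p^j}$.
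\end{prop}

\begin{proof}
The substitution turns $\prod X_{ij}^{a_{ij}}$ into the character $\prod w_i^{N_i}$ of $\Omega^n$, where $N_i=\sum_ja_{ij}p^j$.
The $a_{ij}$ are the $p$-adic digits of $N_i$, and $0\leq N_i\leq|\Omega|$.
The group $\Omega$ is cyclic.
So if two monomials give the same character, then for each $i$ their rows $(a_{ij})_j$ either agree or are $(0,\ldots,0)$ and $(d,\ldots,d)$.
The second possibility requires equality in \eqref{eq-size}.\\
Distinct characters are linearly independent, so it suffices to find a character that comes from exactly one monomial of $f$.
If \eqref{eq-size} is strict, any monomial of $f$ gives one.
Otherwise $m\geq2$.
Then no equation $\lambda_{ij}=\lambda_{i'j'}$ with $(i,j)\neq(i',j')$ holds on the whole real space defined by
$$
\lambda_{i0}+\cdots+\lambda_{i,m-1}=0\quad\mbox{ for all } i.
$$
So this space contains a system of distinct weights.
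For these weights, monomials with the same character have the same weight.
Thus the monomial of largest weight shares its character with no other monomial of $f$.
\end{proof}

\begin{thm}\label{thm-E}
Let $q\geq4$. For every additive code $C\subseteq\fq^n$ there is an $\bx\in(\fq^*)^n$ such that $\bx*C$ is a trace Euclidean ACD code.
\end{thm}

\begin{proof}
Let $q=p^e$. Write an $\F_p$-basis of $C$ as the rows of a $k\times n$ matrix over $\fq$.
For $0\leq j<e$ let $\bg_{ij}$ be its $i$-th column with all entries raised to the power $p^j$.
If $\alpha_1,\ldots,\alpha_e$ is the basis that identifies $\fq$ with $\F_p^e$,
then $(\bg_{i0}|\cdots|\bg_{i,e-1})$ is $G_i$ times the invertible matrix $(\alpha_l^{p^j})_{l,j}$.
Hence the $\bg_{ij}$ span $\fq^k$.
The Gram matrix of $\bx*C$ is
$$
\sum_{i=1}^n\sum_{j=0}^{e-1}w_i^{p^j}M_{ij},\qquad w_i=x_i^2,\quad M_{ij}=\bg_{ij}\bg_{ij}^T .
$$
Since $\bu M_{ij}\bu^T=(\bu\bg_{ij})^2$, Proposition \ref{prop-top} applies over $F=\fq$ to $f=\det(\sum X_{ij}M_{ij})$.
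The degree of $f$ in $X_{ij}$ is at most $\rank M_{ij}\leq1$.\\
Use Proposition \ref{prop-char} with $d=1$, $m=e$ and $\Omega$ the group of nonzero squares.
Condition \eqref{eq-size} reads $|\Omega|\geq(q-1)/(p-1)$.
It is strict for $p\geq5$. It is an equality for $p=2$ and $p=3$, and then $e\geq2$ because $q\geq4$.
So the Gram matrix is nonsingular for some $\bx$.
\end{proof}

\begin{thm}\label{thm-H}
Let $q$ be a square. Every additive code over $\fq$ is monomially equivalent to a trace Hermitian ACD code if and only if $q$ is odd and $q\neq9$.
\end{thm}

\begin{proof}
For even $q$ the trace Hermitian inner product is alternating.
So the conditions are necessary by Proposition \ref{prop-obstruction} and Example \ref{ex-9}.\\
Let $q=r^2$ with $r=p^m$ odd and $r\neq3$, and keep the notation $\bg_{ij}$.
As $\bg_{i,j+m}=\bar\bg_{ij}$ for $j<m$, the Gram matrix of $\bx*C$ is
$$
\sum_{i=1}^n\sum_{j=0}^{m-1}w_i^{p^j}M_{ij},\qquad w_i=x_i\bar x_i,\quad M_{ij}=\bg_{ij}\bar\bg_{ij}^T+\bar\bg_{ij}\bg_{ij}^T .
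$$
Here $w_i$ runs through $\F_r^*$, and $M_{ij}$ is a symmetric matrix over $\F_r$ of rank at most two.
For $\bu\in\F_r^k$ we have $\bu M_{ij}\bu^T=2(\bu\bg_{ij})^{r+1}$, which vanishes only if $\bu\bg_{ij}=\bu\bar\bg_{ij}=0$.
So Proposition \ref{prop-top} applies over $F=\F_r$.
Now use Proposition \ref{prop-char} with $d=2$ and $\Omega=\F_r^*$.
The inequality $r-1\geq2(r-1)/(p-1)$ is strict unless $p=3$, and in that case $m\geq2$.
\end{proof}

\section{Existence of ACD codes for arbitrary inner products}

\noindent Consider the $K$-space with basis $E_{S,T}$, indexed by the pairs of subsets of $[e]$ with $|S|=|T|$. Put
$$
\Lambda(M)=\sum_{S,T}M[S,T]\,E_{S,T},\qquad \cL={\rm span}\,\{\,\Lambda(M)\ |\ M\in\cO\,\}.
$$
Expression \eqref{eq-CB} is linear in each $\Lambda(B_i)$.
To show that it is not always zero we may therefore replace $\Lambda(B_i)$ by any element of $\cL$.

\begin{defi}
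A number $a$ is {\em selectable} if $E_{S,S}\in\cL$ for all $S\subseteq[e]$ of size $a$.
It suffices to check one such $S$, since $\cO$ is stable under simultaneous permutations of rows and columns.
\end{defi}

\noindent Let $i\neq j$, and let $g$ be the elementary matrix that adds $t$ times row $i$ to row $j$. Then
\begin{equation}\label{eq-elem}
\Lambda(gMg^\dagger)=(1+tU_{ij})(1+t^\sigma V_{ij})\Lambda(M).
\end{equation}
Here $U_{ij}E_{S,T}=\pm E_{(S\setminus\{i\})\cup\{j\},T}$ if $i\in S$ and $j\notin S$, and $U_{ij}E_{S,T}=0$ otherwise.
The sign is $-1$ to the number of elements of $S$ strictly between $i$ and $j$.
The operator $V_{ij}$ acts in the same way on $T$, so every $U$ commutes with every $V$.
The operator in \eqref{eq-elem} preserves $\cL$ for every $t\in K$.
Separating its coefficients in $t$, as we do next, is a standard device from the representation theory of finite groups of Lie type.

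\begin{prop}\label{prop-large}
Let $|K|\geq3$ and let $\beta$ be nonalternating. Then every $a$ with $1\leq a\leq e-1$ is selectable.
\end{prop}

\begin{proof}
First let $\sigma\neq1$, say $t^\sigma=t^r$ with $1<r\leq|K|/2$.
The functions $1,t,t^r,t^{r+1}$ on $K$ are linearly independent, so $U_{ij}$ and $V_{ij}$ preserve $\cL$.
The operator $U_{ji}U_{ij}$ is the coordinate projection onto the $E_{S,T}$ with $i\in S$ and $j\notin S$, and similarly for $V$.
Choose a nonzero minor $B[S,T]$ of size $a$.
A product of these projections maps $\Lambda(B)$ to $B[S,T]E_{S,T}$.
Suitable operators $V_{ij}$ then change $T$ into $S$.

Now let $\sigma=1$. The functions $1,t,t^2$ are linearly independent, so $W_{ij}=U_{ij}V_{ij}$ preserves $\cL$.
Let $S=[a]$. The product of the $W_{ji}W_{ij}$ over $i\in S$ and $j\notin S$ is the coordinate projection onto $E_{S,S}$.
So we need only an $M\in\cO$ with $M[S,S]\neq0$, that is, a nondegenerate subspace of $A$ of dimension $a$.\\
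By descending induction it is enough to show that a nondegenerate nonalternating space of dimension $u\geq2$ has a hyperplane of the same kind.
Put $Q(v)=\beta(v,v)$ and $P_v=\{\,x\ |\ \beta(v,x)=0\,\}$.
If $Q(v)\neq0$, then $P_v$ is a complement of $v$ and the Gram matrix is block triangular, so $P_v$ is nondegenerate.
This settles $u=2$.
Let $u\geq3$ and suppose that $Q$ vanishes on this $P_v$.
Then $Q(cv+x)=c\,\beta(cv+x,v)$ for $x\in P_v$, so $Q$ is a product of two nonzero linear forms.
Hence $Q$ vanishes on at most two hyperplanes, and it is nonzero at $(|K|-1)|K|^{u-2}\geq6$ or more projective points $w$.
These give distinct nondegenerate hyperplanes $P_w$, so one of them is nonalternating.
\end{proof}

\noindent Over $\F_2$ the functions $t$ and $t^2$ coincide, and another argument is needed.

\begin{prop}\label{prop-adj}
Let $K=\F_2$ and let $\beta$ be nonsymmetric.
For every $u$ with $2\leq u\leq e$ there is a subspace of $A$ of dimension $u$ whose Gram matrix has a nonsymmetric adjugate.
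\end{prop}

\begin{proof}
Call such a subspace good.
A subspace is good exactly when $\beta$ is nondegenerate and nonsymmetric on it,
or its left and right radicals are distinct and of dimension one.
So $A$ is good. We show that a good space $Y$ of dimension $u\geq3$ contains a good hyperplane.\\
Let $Y$ be nondegenerate. The alternating form $\theta(x,y)=\beta(x,y)+\beta(y,x)$ on $Y$ is nonzero,
so at least $2^u-2^{u-2}\geq6$ vectors lie outside its radical.
It vanishes on at most three hyperplanes, since such a hyperplane contains the radical and exists only if $\theta$ has rank two.
So there is a $v$ outside the radical of $\theta$ such that $\theta$ is nonzero on $P_v=\{\,x\in Y\ |\ \beta(v,x)=0\,\}$.
If $\beta(v,v)=1$, then $P_v$ is nondegenerate and nonsymmetric.
If $\beta(v,v)=0$, then $v$ spans the left radical of $P_v$.
It is not in the right radical, because the nonzero linear forms $\beta(\cdot,v)$ and $\beta(v,\cdot)$ differ.
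In both cases $P_v$ is good.\\
Let the left and right radicals of $Y$ be spanned by $v$ and $w$ respectively, with $v\neq w$.
There are at least two linear forms $\ell$ on $Y$ with $\ell(v)=1$ and $\ell(w)=0$.
Take one with $\ell\neq\beta(w,\cdot)$ and let $P=\ker\ell$.
Since $Y=P+\langle v\rangle$, the right radical of $P$ is $\langle w\rangle$.
The form $\beta(w,\cdot)$ is neither $0$ nor $\ell$, so $w$ is not in the left radical of $P$. Hence $P$ is good.
\end{proof}

\begin{prop}\label{prop-binary}
Let $K=\F_2$ and let $\beta$ be nonsymmetric.
If $e\geq4$, then every $a$ with $2\leq a\leq e-2$ is selectable. If $e=3$, then $1$ is selectable.
\end{prop}

\begin{proof}
By \eqref{eq-elem} the operators $R_{ij}=U_{ij}+V_{ij}+U_{ij}V_{ij}$ preserve $\cL$, and so do the permutations of $[e]$.
For distinct $i,j,l$ we have $U_{ij}U_{il}=V_{ij}V_{il}=0$. Hence $\cL$ is preserved by
$$
Z_{i;jl}=R_{ij}R_{il}=U_{ij}V_{il}+U_{il}V_{ij}.
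$$
Let the type $\tau\in\{0,1,2\}^e$ of $E_{S,T}$ be the sum of the indicator vectors of $S$ and $T$.
The operator $Z_{i;jl}$ kills $E_{S,T}$ unless $\tau_i=2$ and $\tau_j,\tau_l\leq1$, and it adds $(-2,1,1)$ to $(\tau_i,\tau_j,\tau_l)$.
So $Z_{l;ij}Z_{i;jl}$ kills $E_{S,T}$ unless $(\tau_i,\tau_j,\tau_l)=(2,0,1)$.
In that case the two factors change the intersections of $S$ and $T$ with $\{i,j,l\}$ by
$$
(\{i,l\},\{i\})\longmapsto(\{j,l\},\{l\})\longmapsto(\{i,j\},\{j\}),
$$
or by the same rule with $S$ and $T$ interchanged.
This is the effect of the cycle $i\to j\to l\to i$.
Composing with the inverse cycle, we see that the coordinate projection onto the types with $(\tau_i,\tau_j,\tau_l)=(2,0,1)$ preserves $\cL$.
Taking products, the same holds for the projection onto any single type in which $0$, $1$ and $2$ all occur.

Let $2\leq a\leq e-2$, and put $S=[a]$ and $T=[a-1]\cup\{a+1\}$.
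Proposition \ref{prop-adj} with $u=a+1$ gives, after reordering a basis, an $M\in\cO$ with $M[S,T]+M[T,S]=1$.
The type of $E_{S,T}$ contains $0$, $1$ and $2$, and the only other basis vector of this type is $E_{T,S}$. Hence
$$
M[S,T]E_{S,T}+M[T,S]E_{T,S}\in\cL .
$$
The operator $R_{a+1,a}$ maps this vector to $E_{S,S}$.

Let $e=3$. Then $R_{21}R_{31}=U_{21}V_{31}+U_{31}V_{21}$ maps $\Lambda(M)$ to
$$
x\,E_{\{1\},\{1\}}+y\,(E_{\{1,2\},\{1,3\}}+E_{\{1,3\},\{1,2\}}),
$$
where $x=M_{23}+M_{32}$ and $y=M[\{2,3\},\{2,3\}]=(M^{-1})_{11}$.
Write $M=gBg^T$ and let $\ell$ be the first column of $g^{-1}$, which can be any nonzero column vector.
The last two rows of $g$ span the plane $\{\,v\ |\ v\ell=0\,\}$.
We have $x=0$ exactly when this plane contains the vector $z$ that spans the radical of $B+B^T$.
So $x=z\ell$ is a nonzero linear function of $\ell$.
The function $y=\ell^TB^{-1}\ell$ is not linear, since $B^{-1}$ is not symmetric.
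Therefore the pairs $(x,y)$ span $\F_2^2$, and $E_{\{1\},\{1\}}\in\cL$.
\end{proof}

\begin{thm}\label{thm-main}
For an inner product $\beta$ on $A=K^e$ the following are equivalent:
\begin{enumerate}
\item[\rm(1)] every code over $A$, of any length, is equivalent to an ACD code;
\item[\rm(2)] $\beta(a,a)$ is not constant on $A\setminus\{0\}$;
\item[\rm(3)] $\beta$ is not exceptional.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop-obstruction} shows that (1) implies (2) and that (2) implies (3).
Assume (3). By Proposition \ref{prop-gram} we must show that $D_G$ is not identically zero on $\cO^n$.

Let $e=1$. By \eqref{eq-CB}, $D_G$ is a nonzero polynomial of degree at most one in each scalar $B_i$.
So it suffices that $|\cO|\geq2$.
Write $t^\sigma=t^r$ with $1\leq r\leq|K|/2$.
If $|\cO|=1$, then $|K|-1$ divides $r+1$. This forces $|K|\leq3$, or $|K|=4$ and $r=2$, contrary to (3).

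Let $K=\F_2$ and let $\beta$ be symmetric, so $e\geq2$.
A nondegenerate symmetric nonalternating form over $\F_2$ has an orthonormal basis \cite{albert}.
Hence $(A,\beta)$ is isometric to $\F_{2^e}$ with the form $\Tr(ab)$, and Theorem \ref{thm-E} applies.

In the remaining cases either $|K|\geq3$ and $e\geq2$, or $K=\F_2$, $e\geq3$ and $\beta$ is nonsymmetric.
We use induction on $n$, the case $n=0$ being trivial.\\
Suppose that $S=I_1$ for some information set $I$.
Row operations only multiply $D_G$ by a nonzero constant, so we may assume that the columns $S$ of $G_1$ are the first $|S|$ unit vectors.
Let $G'$ consist of the last $k-|S|$ rows of $(G_2|\cdots|G_n)$.
Its maximal minors are the $\Delta_J$ with $J_1=S$, so $G'$ has full row rank,
and the coefficient of $B_1[S,S]$ in \eqref{eq-CB} is $D_{G'}(B_2,\ldots,B_n)$.
By induction we can fix $B_2,\ldots,B_n$ so that this coefficient is nonzero.
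Then $D_G$ is a linear function of $\Lambda(B_1)$ that is nonzero at $E_{S,S}$.
If $|S|$ is selectable, this function is nonzero on $\cL$, hence at some $\Lambda(B_1)$, and we are done.\\
By Remark \ref{rem-profile} the possible sizes of $I_1$ form an interval.
If the interval is $\{0\}$ or $\{e\}$, then $B_1[S,S]$ is the only minor of $B_1$ in \eqref{eq-CB}.
It equals $1$ or $\det B_1$, and again we are done.
By Propositions \ref{prop-large} and \ref{prop-binary} two cases are left, both with $K=\F_2$ and $e\geq3$.
\begin{itemize}
\item The largest size is $1$. Then $\rank G_1=1$, and after an equivalence only the first column of $G_1$ is nonzero.
Put $S=\{1\}$. Every $I_1$ is $\emptyset$ or $S$.
\item The smallest size is $e-1$. Then the codewords supported on the first position form a space of dimension $e-1$.
After an equivalence it is spanned by the first $e-1$ unit vectors.
Put $S=[e-1]$. Every $I_1$ is $S$ or $[e]$.
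\end{itemize}
In both cases $S$ occurs, and we choose $B_2,\ldots,B_n$ for this $S$ as above.
Since $\det B_1=1$, we get $D_G=B_1[S,S]+c$ with $c$ independent of $B_1$.
As $B_1$ varies, $B_1[S,S]$ runs through the values at $v\neq0$ of $vBv^T$ in the first case and of $vB^{-1}v^T$ in the second.
These quadratic forms take the value $1$, since $B$ and $B^{-1}$ are nonsymmetric.
They take the value $0$, since a quadratic form in at least three variables over a finite field has a nontrivial zero.
So $D_G\neq0$ for some $B_1$.
\end{proof}

\begin{rem}
For every inner product that is not exceptional, ACD codes attain all the parameters and all the weight enumerators of additive codes.
This includes optimal additive codes and additive MDS codes.
Of the six dualities on $\F_4$, exactly the three symmetric nonalternating ones have this property.
In particular the parameters found in \cite{as} with nonsymmetric dualities are also attained by trace Euclidean ACD codes.\\
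Theorem \ref{thm-main} with $e=1$ contains the Euclidean and the Hermitian theorem of \cite{cmtqp,pellikaan}.
The Euclidean one is also contained in Theorem \ref{thm-E}, by Remark \ref{rem-linear}.
\end{rem}

\section{The smallest hull for alternating inner products}

\noindent Call a set of columns of $G$ {\em even} if it has an even number of elements in every block.
Let $\nu(C)$ be the largest size of a linearly independent even set of columns.
For $e=2$ the next theorem is due to Abdukhalikov, Gupta and Ho \cite{agh}.
Like them we use Pfaffians, following Lov\'asz \cite{lovasz}.

\begin{thm}\label{thm-alt}
Let $\beta$ be alternating and $|A|>4$.
Then the smallest hull dimension among the codes equivalent to $C$ is $k-\nu(C)$.
\end{thm}

\begin{proof}
Let $M_S$ denote the principal submatrix of $M$ on $S$.
For even $k$ the minor summation formula \cite{iw} gives
\begin{equation}\label{eq-Pf}
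\Pf\Gamma=\sum_I\Delta_I\prod_{i=1}^n\Pf\big((B_i)_{I_i}\big),
\end{equation}
where $I$ runs through the even information sets.
If $\Gamma$ has rank $\rho$, then it has a nonsingular principal submatrix of size $\rho$.
Formula \eqref{eq-Pf} for the corresponding $\rho$ rows of $G$ shows that $\rho\leq\nu(C)$.\\
For the converse, take an independent even set of $\nu(C)$ columns and keep $\nu(C)$ rows of $G$ on which they remain independent.
So we may assume that $G$ has an even information set, and we must make \eqref{eq-Pf} nonzero.

If $e=2$, then \eqref{eq-Pf} is a nonzero polynomial of degree at most one in each $\Pf B_i$.
These range over $K^*$, which has at least two elements. This settles $e=2$.

Let $e\geq4$. Put $\Pi(M)=\sum_S\Pf(M_S)E_S$, where the $E_S$ are basis vectors indexed by the subsets of $[e]$ of even size.
For $g$ as in \eqref{eq-elem} we have $\Pi(gMg^T)=(1+tU_{ij})\Pi(M)$, with $U_{ij}$ acting on $S$ as before.
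So the span of the $\Pi(M)$ with $M\in\cO$ is preserved by the projections $U_{ji}U_{ij}$,
hence by the projection onto $E_S$ whenever $0<|S|<e$.
It contains all these $E_S$, since $A$ has nondegenerate subspaces of every even dimension.\\
Choose an even information set $I$ for which $P=\{\,i\ |\ 0<|I_i|<e\,\}$ has maximal size.
Let $J$ be an even information set with $J_i=I_i$ for all $i\in P$.
By maximality, $J_i$ is $\emptyset$ or $[e]$ for $i\notin P$.
Let ${\bf a}$ and ${\bf b}$ be the profiles of $I$ and $J$.
By Remark \ref{rem-profile}, ${\bf a}+\frac2e({\bf b}-{\bf a})$ is the profile of an even information set.
If $J\neq I$, it has more than $|P|$ entries strictly between $0$ and $e$. So $J=I$.\\
Now replace $\Pi(B_i)$ in \eqref{eq-Pf} by $E_{I_i}$ for $i\in P$, and take $B_i=B$ for $i\notin P$.
Only the term of $I$ survives, and it is $\Delta_I$ times a power of $\Pf B$.
By multilinearity \eqref{eq-Pf} is nonzero somewhere on $\cO^n$.
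\end{proof}

\begin{rem}
If $|A|\leq3$, or $A=K=\F_4$ with $\sigma\neq1$, or $\beta$ is the alternating form on $\F_2^2$,
then $\cO$ has one element and the hull dimension is constant on every equivalence class.
So the smallest hull in a class is now known for all inner products except the two nonsymmetric ones on $\F_2^2$.
For those two it can be nonzero by Proposition \ref{prop-obstruction}, but we give no formula for it.
\end{rem}

\section{ACD codes over finite abelian groups}

\noindent In this section $A$ is a finite abelian group and $\beta:A\times A\to{\mathbb Q}/\Z$ is biadditive and nondegenerate. See \cite{wood}.
Codes are subgroups of $A^n$, and an equivalence applies an automorphism of $A$ at each position.
Since $|C||C^\perp|=|A|^n$, an ACD code is a direct summand of $A^n$.
We reduce to vector spaces by means of the layers used by Wall \cite{wall} for forms on finite groups.

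\begin{defi}
For a finite abelian group $Y$ let $Y[s]=\{\,y\in Y\ |\ sy=0\,\}$.
For a power $s>1$ of a prime $p$, the {\em layer} $Y_s$ is the $\F_p$-space
$$
Y_s=Y[s]/(Y[s/p]+pY[ps]).
$$
Layers commute with direct sums, and $\dim Y_s$ is the number of factors $\Z/s\Z$ in the decomposition of $Y$ into cyclic groups of prime power order.
A biadditive form $\gamma$ on $Y$ induces the bilinear form $\gamma_s(x,y)=(s/p)\gamma(x,y)$ on $Y_s$, with values in $\frac1p\Z/\Z\cong\F_p$.
\end{defi}

\begin{prop}\label{prop-layer}
The form $\gamma$ is nondegenerate if and only if all $\gamma_s$ are.
\end{prop}

\begin{proof}
If $\gamma$ is degenerate, its left kernel contains an element $z$ of prime order $p$.
Write $z=(s/p)x$ with the power $s$ of $p$ maximal.
Then $x\in Y[s]$, its class in $Y_s$ is nonzero by maximality, and $\gamma_s(x,\cdot)=0$.\\
Let $\gamma$ be nondegenerate, and let $x\in Y[s]$ satisfy $\gamma_s(x,\cdot)=0$.
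The annihilator of $Y[s]$ contains $sY$ and has the same order, so $(s/p)x=sy$ for some $y$.
Then $y\in Y[ps]$ and $x-py\in Y[s/p]$. So the class of $x$ is zero.
\end{proof}

\begin{thm}\label{thm-group}
Every direct summand of every $A^n$ is equivalent to an ACD code if and only if no nonzero layer $(A_s,\beta_s)$ is exceptional.
\end{thm}

\begin{proof}
Suppose that no nonzero layer is exceptional, and let $C$ be a direct summand of $A^n$.
Then $C_s$ is a subspace of $(A_s)^n$.
By Theorem \ref{thm-main} and Proposition \ref{prop-gram} there are invertible maps $g_{1,s},\ldots,g_{n,s}$ of $A_s$ that turn $C_s$ into an ACD code.
Write $A=\bigoplus_s(\Z/s\Z)^{e_s}$.
An invertible matrix over $\F_p$ lifts to an invertible matrix over $\Z/s\Z$,
so there is an automorphism $g_i$ of $A$ that induces $g_{i,s}$ for all $s$.
The image of $C$ under $(g_1,\ldots,g_n)$ is an ACD code by Proposition \ref{prop-layer}.\\
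Suppose that $A_s\neq0$ and that $\beta_s$ is exceptional, where $s$ is a power of $p$.
Let $a$ generate a cyclic summand of $A$ of order $s$.
Then $(a,\ldots,a)$ generates a direct summand of $A^p$.
The layer at $s$ of any equivalent code is spanned by one word of weight $p$.
By Propositions \ref{prop-obstruction} and \ref{prop-layer} such a code is not ACD.
\end{proof}

\section{Conclusion}

Linearity is not needed to scale a code over $\fq$ with $q\geq4$ into one with a complementary trace Euclidean dual.
For the trace Hermitian dual the same is true exactly when $q$ is an odd square other than $9$.
For an arbitrary inner product, all codes are equivalent to ACD codes as soon as the codes of dimension one are,
and on alphabets with more than four letters this excludes only the alternating inner products.
For those the smallest hull in a class has dimension $k-\nu(C)$.

\end{document}
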